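\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\PM}{\Psi^{[M]}}
\newcommand{\EM}{E^{[M]}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On a uniformly accurate prediction of all finer resolution level wavelet coefficients in electron structure calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wavelet solution of the Schr\"odinger equation with grid distance $h=2^{-M}$ can be used to predict coefficients that were left out of the calculation. We show that all finer levels can be predicted at once, and that the relative accuracy does not deteriorate with the level. For smooth potentials and wavelets with $p$ vanishing moments, a fixed filter has relative error $O(h^{2p-2})$, which is optimal among such filters. For Coulomb systems with any number of electrons the relative error is $O(h^3)$, and the energy error drops from $O(h^3)$ to $O(h^6)$. The best comparable post-processing known to us gives $O(h^{5-\delta})$, for isolated point singularities only. For a simple eigenvalue, each correction cycle with the level $M$ matrix adds six more orders in the energy. We also determine the limit of the one-wavelet prediction of Nagy and Pipek. In their basis it overestimates the coefficients by the factor $1.5315\ldots$, which accounts for the overcompensation in their energies.
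\end{abstract}

\section{Introduction}

Wavelets give electron structure theory a basis that can be improved systematically, and both Daubechies wavelets \cite{Daub,Genovese} and multiwavelets \cite{Harrison} are used in large scale solvers. Each new resolution level multiplies the size of the eigenvalue problem, so it is useful to know how much of the fine structure is already determined by a coarse solution.

Pipek and Nagy \cite{PN} predicted the next level by adding one wavelet at a time and minimizing the energy. In Ref.~\cite{NP} they argued that the weight omitted at level $M$ scales as $2^{-6M}$, and repeated the prediction for a second level. They observed overestimated coefficients and overcompensated energies. No error bound for the predictions was given there.

Rigorous results exist for related procedures. Adaptive wavelet solvers \cite{DRSZ} and two-grid methods \cite{XZ} obtain the fine levels by iterating or solving in the refined space. For plane waves with cutoff $1/h$ and regular potentials, a perturbative correction gains two orders in the wave function and four in the energy \cite{CDMSV}. It relies on a diagonal kinetic energy matrix and is hard to transfer to other bases \cite{DM}. For Coulomb potentials the closest work is that of Li and Shao, also for plane waves. Their post-processing \cite{LS1} has linear cost and gives the energy error $O(h^{5-\delta})$ for every $\delta>0$. They reach any order by solving a new eigenvalue problem in an enriched basis \cite{LS2}. Both results require isolated point singularities, which excludes the electron-electron interaction.

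In the following we prove the orders in the table below, for ground and excited states. We also bound the error on every finer level in proportion to the size of that level. An energy norm estimate alone does not give this.

\begin{center}\small
\begin{tabular}{|l|l|c|c|}
\hline
Potential & Method & Energy norm error & Energy error\\ \hline
smooth & level $M$ solution; Ref.~\cite{NP} & $h^{p-1}$ & $h^{2p-2}$\\
 & Theorem~\ref{th:filter} & $h^{2p-2}$ & $h^{4p-4}$\\ \hline
Coulomb, & level $M$ solution & $h^{3/2}$ & $h^{3}$\\
one electron & Ref.~\cite{LS1} (plane waves) & $h^{5/2-\delta}$ & $h^{5-\delta}$\\
 & Theorem~\ref{th:one} & $h^{3}$ & $h^{6}$\\ \hline
Coulomb, & level $M$ solution & $h^{3/2}$ & $h^{3}$\\
$N$ electrons & Theorem~\ref{th:many} & $h^{3}$ & $h^{6}$\\
 & with $n-1$ correction cycles & $h^{3n}$ & $h^{6n}$\\ \hline
\end{tabular}
\end{center}

Several of our tools are classical. Section~\ref{sec:filter} adapts the local averaging of Bramble, Schatz and Thom\'ee \cite{BS,Thomee} and the idea of interior estimates \cite{NS}. Its filter is related to Harten's prediction operators \cite{Harten} and to the filter of Neelov and Goedecker \cite{NG}. The high order of the Daubechies derivative matrices is known \cite{Beylkin,MW}, and Kwon used it for Sturm--Liouville problems \cite{Kwon}. Section~\ref{sec:coulomb} uses local solutions in atomic spheres \cite{Slater}, the Green's function iteration \cite{Kalos,Harrison}, Sloan's observation that iterating a Galerkin solution raises its order \cite{Sloan}, and coarse grid correction \cite{Hackbusch}.

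\subsection{About the wavelet basis}

Let $s$ and $w$ be the orthonormal Daubechies scaling function and wavelet with $p\ge3$ vanishing moments. Ref.~\cite{NP} uses $p=4$. Then $s$ belongs to the Sobolev space $H^1$, its Fourier transform $\hat s$ has no zero in $[-\pi,\pi]$, $\hat s(0)=1$, and $\mu=\int x^pw\,dx/p!\neq0$ \cite{Daub}.

In $\mathbb R^D$ we use tensor products. The functions $s_{m,k}(x)=2^{mD/2}s(2^mx-k)$, $k\in\mathbb Z^D$, span the space $\mathcal V_m$, with orthogonal projector $P_m$. A wavelet of level $m$, i.e., in the range of $Q_m=P_{m+1}-P_m$, is denoted by $w_\tau$, and its supporting cube by $\square_\tau$. We put $h=2^{-M}$ and $P=P_M$.

The $L^2$ and $H^n$ norms are $\|\cdot\|$ and $\|\cdot\|_n$. We also use the norm of the Besov space $B^t_{2,\infty}$,
\[
 \|f\|_{(t)}=\|f\|+\sup_{R\ge1}R^t\,\|1_{|\xi|>R}\,\hat f\| .
\]
For $1\le n\le p$ and $j=0,1$ the standard estimates \cite{Cohen} are
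\begin{align}
 |\ip{w_\tau}{f}|&\le C2^{-m(n+D/2)}\max_{|\nu|=n}\sup_{\square_\tau}|\partial^\nu f|,\label{moment}\\
 \|(1-P_m)f\|_j&\le C2^{-m(n-j)}\|f\|_n,\label{jackson}
\end{align}
and (\ref{jackson}) also holds locally. Splitting $f$ at the frequency $2^m$, and using $n=3$ for the low part and $n=1$ for the high part, gives
\begin{equation}\label{jacksonB}
 \|(1-P_m)f\|_j\le C2^{-m(5/2-j)}\|f\|_{(5/2)} .
\end{equation}
Throughout, $M$ is sufficiently large, and constants do not depend on $M$, $m$ or $\tau$.

In one dimension let $t_l=\ip{s'}{s'(\cdot-l)}$ and
\[
 a(\xi)=\sum_l t_le^{il\xi}=\sum_j(\xi+2\pi j)^2|\hat s(\xi+2\pi j)|^2 .
\]
The weights $|\hat s|^2$ in the last sum add up to 1, so $a(\xi)\ge\xi^2$ on $[-\pi,\pi]$. The refinement equation gives
\begin{equation}\label{twoscale}
 a(2\xi)=4(1-\omega(\xi))\,a(\xi)+4\omega(\xi)\,a(\xi+\pi),
\end{equation}
where $\omega(\xi)=|\hat w(2\xi)/\hat s(\xi)|^2=\mu^2(2\xi)^{2p}+O(\xi^{2p+2})$. Since $\sum_l l^2s(x-l)$ is a monic quadratic polynomial, $\sum_l l^2t_l=-2$. Comparing Taylor coefficients in (\ref{twoscale}) now yields
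\begin{equation}\label{symbol}
 a(\xi)=\xi^2+\gamma\xi^{2p}+O(\xi^{2p+2}),\qquad \gamma=\frac{4\mu^2a(\pi)}{1-4^{1-p}}>0 .
\end{equation}

\subsection{About the level $M$ solution}

Let $H=T+V$ with $T=-\frac12\Delta$. We treat two classes of real potentials, and attach a small parameter $\eps$ to each.
\begin{itemize}
\item[(S)] $V$ is smooth and bounded below, and $|\partial^\nu V|\le C_\nu(1+|V|)$ for all $\nu$. The harmonic oscillator is an example. Here $\eps=h^{2p-2}$.
\item[(C)] $D=3N$ and $V=-\sum_{i,a}Z_a|x_i-X_a|^{-1}+\sum_{i<j}|x_i-x_j|^{-1}$, with $Z_a>0$. Here $\eps=h^3$.
\end{itemize}
In case (C) all functions may be restricted to those antisymmetric in electrons of equal spin, because the antisymmetrizer commutes with $T$, $V$ and $P_m$. The energy norm is $\|f\|_H^2=\ip{f}{(H+\sigma)f}$ with a large fixed $\sigma$. In case (C) it is equivalent to $\|f\|_1$.

Let $E$ be an eigenvalue below the essential spectrum, and let $(\EM,\PM)$ be the normalized Ritz pair in $\mathcal V_M$ with the same serial number. All translates are kept and all integrals are taken exactly. Let $\Pi$ be the projector onto the eigenspace of $E$, and put
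\[
 \Psi=\Pi\PM/\|\Pi\PM\|,\qquad e=\PM-\Psi,\qquad d_\tau=\ip{w_\tau}{\Psi}.
\]
We use the standard Ritz estimate \cite{SF,Ys}: if all normalized eigenfunctions with eigenvalue at most $E$ are within a small distance $\delta$ of $\mathcal V_M$ in the energy norm, then $\|e\|_H\le C\delta$ and $0\le\EM-E\le C\delta^2$.

Prediction is possible because $e$ is much smaller in a weak sense than in the energy norm. Write $\|g\|_*=\|g\|_p$ in case (S), and $\|g\|_*=\|g\|_{(1/2)}$ in case (C).

\begin{lemma}\label{lem}
In case (C), multiplication by $V$ is bounded as a map
\begin{equation}\label{mult}
 L^2\to H^{-1},\qquad H^1\to L^2,\qquad H^2\to B^{1/2}_{2,\infty},
\end{equation}
and $\|\Psi\|_{(5/2)}\le C$. In both cases, $(H-E)z=g$ implies
\begin{equation}\label{reg}
 \|(1-P)z\|_H\le C\eps^{1/2}(\|g\|_*+\|z\|).
\end{equation}
Moreover, for every $g$,
\begin{equation}\label{weak}
 \|e\|_H^2+|\EM-E|\le C\eps,\qquad |\ip{g}{e}|\le C\eps\|g\|_* .
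\end{equation}
\end{lemma}

\begin{proof}
In case (C) the first two bounds are Hardy's inequality and its dual. For the third, an orthogonal change of variables turns each term of $V$ into a multiple of $1/|y|$, $y\in\mathbb R^3$. For $0<t\le1$ let $v_t=\min(1/|y|,1/t)$. In $L^2(\mathbb R^3)$, the function $1/|y|-v_t$ has norm $Ct^{1/2}$, and $\nabla v_t$ has norm $Ct^{-1/2}$. The embedding $\sup_y\|f(y,\cdot)\|\le C\|f\|_2$ and Hardy's inequality for $\nabla f$ give
\[
 \|(1/|y|-v_t)f\|+t\,\|\nabla(v_tf)\|\le Ct^{1/2}\|f\|_2 .
\]
The left side bounds the part of $f/|y|$ with frequencies above $1/t$, which proves (\ref{mult}). If $(H-E)z=g$, then $\|z\|_2\le C(\|g\|+\|z\|)$. From $(T+1)z=g+(E+1-V)z$ we get $\|z\|_{(5/2)}\le C(\|g\|_*+\|z\|)$, and (\ref{jacksonB}) gives (\ref{reg}).

In case (S), differentiating the equation gives, by induction on $n$,
\[
 \sum_{|\nu|\le n}\|\partial^\nu z\|_H\le C_n(\|g\|_n+\|z\|).
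\]
The weight $1+|V|$ varies by a bounded factor on unit balls, so the local form of (\ref{jackson}) gives (\ref{reg}).

The same arguments apply to the eigenfunctions below $E$, so the Ritz estimate gives the first part of (\ref{weak}). For the second, solve $(H-E)z=(1-\Pi)g$ with $\Pi z=0$. Since $\Pi e=-\frac12\|e\|^2\Psi$,
\[
 \ip{g}{e}=\ip{(1-P)z}{(H-E)e}+(\EM-E)\ip{Pz}{\PM}-\tfrac12\|e\|^2\ip{g}{\Psi}.
\]
Each term is at most $C\eps\|g\|_*$ in absolute value.
\end{proof}

The Besov exponent $5/2$ is the usual one for a cusp; compare Ref.~\cite{FMNS}.

\section{Prediction of all finer resolution level coefficients where the potential is smooth}\label{sec:filter}

Let $q=3p-2$, and let $B_q$ be the cardinal B-spline of order $q$. Choose real numbers $b_0,\dots,b_{q-1}$ such that
\[
 \theta(x)=\sum_jb_jB_q(x-j)\quad\mbox{satisfies}\quad \hat\theta(\xi)\,\overline{\hat s(\xi)}=1+O(\xi^q).
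\]
This is a Vandermonde system that depends only on the wavelet family. Define $\theta_{M,k}$ in the same way as $s_{M,k}$, and put $Sf=\sum_k\ip{s_{M,k}}{f}\theta_{M,k}$. The function $\hat\theta$ has zeros of order $q$ at the nonzero multiples of $2\pi$. Hence, by Poisson summation, $S$ reproduces polynomials of degree less than $q$.

With $c_k=\ip{s_{M,k}}{\PM}$, our prediction is
\begin{equation}\label{pred}
 U=S\PM,\qquad \tilde d_\tau=\ip{w_\tau}{U}=\sum_k\ip{w_\tau}{\theta_{M,k}}\,c_k .
\end{equation}
On any level $m\ge M$ the sum has fewer than $(8p)^D$ terms. The splines are polynomials on each cell of level $m$, so the weights follow from the finite table of the integrals of $x^ns$ and $x^nw$, $n<q$, over unit intervals. Thus any coefficient costs $O(1)$ operations, and the intermediate levels are not needed.

Call an open set $\Lambda$ \emph{regular} if $V$ and each of its derivatives are bounded within some fixed positive distance of $\Lambda$.

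\begin{theorem}\label{th:filter}
In cases (S) and (C), for every regular set $\Lambda$,
\begin{equation}\label{interior}
 \|U-\Psi\|_{C^p(\Lambda)}+\|U-\Psi\|_{H^1(\Lambda)}\le C\eps .
\end{equation}
Consequently, on every level $m\ge M$ and for every $\square_\tau\subset\Lambda$,
\begin{equation}\label{coef}
 |\tilde d_\tau-d_\tau|\le C\eps\,2^{-m(p+D/2)} .
\end{equation}
In case (S) we also have $\|Pe\|_H+\|U-\Psi\|_H\le C\eps$.
\end{theorem}

In one dimension Taylor's formula gives
\begin{equation}\label{dsize}
 d_{m,k}=\mu\,2^{-m(p+1/2)}\big(\Psi^{(p)}(2^{-m}k)+O(2^{-m})\big).
\end{equation}
Thus (\ref{coef}) is a relative error $O(h^{2p-2})$ on all levels, away from the zeros of $\Psi^{(p)}$.

\begin{proof}
On the grid $h\mathbb Z^D$ define
\[
 \eta(kh)=h^{-D/2}\ip{s_{M,k}}{e},\qquad F(kh)=h^{-D/2}\ip{s_{M,k}}{H(1-P)\Psi},
\]
and define $\psi$ from $\Psi$ as $\eta$ is defined from $e$. Let $T_h$ and $V_h$ be the level $M$ matrices of $T$ and $V$. Subtracting the exact equation from the Ritz equation gives
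\begin{equation}\label{erroreq}
 (T_h+V_h-\EM)\eta=(\EM-E)\psi+F .
\end{equation}

\emph{Step 1: the size of $F$.} At $f=e^{i\xi x}$, the functional $f\mapsto\ip{s}{T(1-P_0)f}$ takes the value $\frac12\overline{\hat s(\xi)}\sum_i(\xi_i^2-a(\xi_i))$. By (\ref{symbol}) it annihilates polynomials of degree less than $2p$.

For the potential term, write $(1-P_0)e^{i\xi x}=e^{i\xi x}\varphi_\xi(x)$, where
\[
 \varphi_\xi(x)=1-\overline{\hat s(\xi)}\sum_ks(x-k)e^{-i\xi(x-k)} .
\]
This function is periodic and is $O(|\xi|^p)$. Periodizing the integral gives
\[
 \hat s(\zeta)\int s(x)\,e^{i(\zeta-\xi)x}\,(1-P_0)e^{i\xi x}\,dx=\int_{[0,1]^D}\varphi_\xi(1-\overline{\varphi_\zeta})\,dx .
\]
The left side vanishes at $\zeta=\xi$. Hence the right side equals $\int\varphi_\xi(\overline{\varphi_\xi}-\overline{\varphi_\zeta})$, which is $O((|\xi|+|\zeta|)^{2p})$. Therefore $\ip{s}{v(1-P_0)f}=0$ for polynomials with $\deg v+\deg f<2p$.

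We now rescale and expand $V$ and $\Psi$ by Taylor's formula. Difference quotients $\nabla_h^\nu$ pass to $V$ and $\Psi$ by translation invariance. Near $\Lambda$, and everywhere in case (S), we obtain
\begin{equation}\label{Fbound}
 |\nabla_h^\nu F(x)|\le C_\nu h^{2p-2}(1+|V(x)|)\,\|\Psi\|_{C^{2p+|\nu|}(\{|y-x|\le C_\nu h\})} .
\end{equation}
For $D=1$, keeping the leading term gives
\begin{equation}\label{Flead}
 F=-\tfrac12(-1)^p\gamma h^{2p-2}\Psi^{(2p)}+O(h^{2p-1}).
\end{equation}

\emph{Step 2: a weak bound.} For $n\in\mathbb Z$, let $|g|_n$ be the $H^n$ norm of the interpolant of the grid function $g$ with frequencies in $[-\pi/h,\pi/h]^D$. Suppose $|g|_p\le1$. Since $\hat s$ has no zero in $[-\pi,\pi]^D$, there is a band-limited function $f$ with $h^{-D/2}\ip{s_{M,k}}{f}=g(kh)$ and $\|f\|_p\le C$. By (\ref{jackson}) and (\ref{weak}),
\[
 \Big|h^D\sum g\eta\Big|=|\ip{Pf}{e}|\le|\ip{f}{e}|+Ch^p\|e\|\le C\eps .
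\]
Thus $|\eta|_{-p}\le C\eps$.

\emph{Step 3: regularity of $\eta$.} Let $\chi,\chi_1$ be cutoff functions with bounded derivatives, supported near $\Lambda$, such that $\chi_1=1$ within a fixed distance of the support of $\chi$. By (\ref{erroreq}),
\[
 (T_h+1)\chi\eta=\chi\big((\EM-E)\psi+F\big)+[T_h,\chi]\eta+\chi(\EM+1-V_h)\eta .
\]
By elliptic regularity, $\Psi$ lies in every $H^n$ near $\Lambda$. So by (\ref{Fbound}), the first term is $O(\eps)$ in every norm $|\cdot|_n$.

Write $T_hg=h^{-2}\sum_jT_j\,g(\cdot+jh)$. The sum is finite, $T_j=T_{-j}$ and $\sum T_j=0$. Therefore
\[
 [T_h,\chi]g=\sum_jT_j\,\frac{\chi(\cdot+jh)-\chi}{h}\,\frac{g(\cdot+jh)-g}{h}+(T_h\chi)g
\]
is a first order difference operator with uniformly smooth coefficients. The matrix $V_h$ is a finite sum of shifts with the coefficients $\int s(y)s(y-j)V(x+hy)\,dy$, which are uniformly smooth near $\Lambda$. Since $a(\xi)\ge\xi^2$, it follows that
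\[
 |\chi\eta|_{n+1}\le C_n(\eps+|\chi_1\eta|_n),\qquad n\in\mathbb Z .
\]
Starting from $n=-p$ and using nested cutoffs, we get $|\chi\eta|_n\le C_n\eps$ for all $n$. By the Sobolev embedding, every difference quotient of $\eta$ is $O(\eps)$ near $\Lambda$, both uniformly and in the discrete $L^2$ norm.

\emph{Step 4: the filter.} We have $U-\Psi=Se+(S\Psi-\Psi)$ with $Se=\sum_k\eta(kh)\theta(x/h-k)$. The derivative of a B-spline is a difference of two B-splines of lower order. So for $|\nu|\le p$, the function $\partial^\nu Se$ is bounded by a constant times the nearby values of $|\nabla_h^\nu\eta|$. Polynomial reproduction gives $\partial^\nu(S\Psi-\Psi)=O(h^{q-p})=O(\eps)$ on $\Lambda$, uniformly and in $L^2$. This proves (\ref{interior}), and (\ref{moment}) gives (\ref{coef}).

\emph{Step 5: the global bound.} In case (S), multiply (\ref{erroreq}) by $h^D\eta$ and sum. Every derivative of $\Psi$ has finite energy norm, so (\ref{Fbound}) gives
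\[
 \|Pe\|_H^2\le C\eps\|Pe\|_H+C|\eta|_0^2 .
\]
For any $\delta>0$ we have $|\eta|_0\le\delta|\eta|_1+C_\delta|\eta|_{-p}$, and $|\eta|_1\le C\|Pe\|_H$. Hence $\|Pe\|_H\le C\eps$. The local bounds of Step 4, summed with the weight $1+|V|$, give $\|Se\|_H\le C\|Pe\|_H$ and $\|S\Psi-\Psi\|_H\le C\eps$.
\end{proof}

A longer filter cannot raise the order, even on the first finer level.

\begin{proposition}\label{pr:opt}
Let $\Psi$ be the ground state of the one-dimensional harmonic oscillator, and let $I$ be an interval. No finite sequence $(f_j)$, independent of $M$, satisfies $\sum_jf_jc_{k+j}-d_{M,k}=o(\eps h^{p+1/2})$ uniformly for $kh\in I$.
\end{proposition}

\begin{proof}
Suppose that one does. Let $\lambda_n=\int x^n\big(\sum_jf_js(x-j)-w(x)\big)dx/n!$. Since $\eps h^p=h^q$, on $I$ we have
\[
 \sum_{n\le q}\lambda_nh^n\Psi^{(n)}(x)+\sum_jf_j\,\eta(x+jh)=o(h^q).
\]
As $\eta=O(\eps)=o(h^p)$, it follows that $\lambda_0=\dots=\lambda_p=0$. Then $\sum_jf_jj^n=0$ for $n<p$ and $\sum_jf_jj^p=p!\mu$. By Step 3 the second sum is $\mu h^p\nabla_h^p\eta+O(h^{q+1})$. Hence $\lambda_n=0$ for $n<q$, and $\eps^{-1}\nabla_h^p\eta\to c\Psi^{(q)}$ on $I$ with a constant $c$.

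By Step 3, a subsequence of $\eta/\eps$ converges locally, with all difference quotients, to a function $u$. By Step 5, $u\in L^2$. By (\ref{erroreq}) and (\ref{Flead}), there is a constant $E_1$ with
\[
 (H-E)u=E_1\Psi-\tfrac12(-1)^p\gamma\Psi^{(2p)} .
\]
So $u$ is analytic, $u^{(p)}=c\Psi^{(q)}$ holds everywhere, and $u=c\Psi^{(2p-2)}$. The left side is then $\Psi$ times a polynomial of degree at most $2p-2$. The right side is $\Psi$ times a polynomial of degree exactly $2p$, a contradiction.
\end{proof}

\section{Coulomb singularities}\label{sec:coulomb}

\subsection{Scaling of the omitted weight}

The exponent in the law $2^{-6M}$ of Ref.~\cite{NP} comes from a term containing $\int xw\,dx$, which vanishes. For a smooth, rapidly decaying $\Psi$, (\ref{dsize}) gives the known law $2^{-2pM}$ \cite{SP}. In case (C) the decay is slower. Suppose that $E$ is simple, and that $\Psi\ne0$ at a point where $x_1=X_a$ and no other particles coincide. Then, for large $m$,
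\begin{equation}\label{weight}
 c\,2^{-5m}\le\|(1-P_m)\Psi\|^2\le C\,2^{-5m},\qquad c>0 .
\end{equation}

The upper bound follows from (\ref{jacksonB}) and Lemma~\ref{lem}. For the lower bound we use the result of Ref.~\cite{FHHS} that, near a point where only $x_1=X_a$,
\begin{equation}\label{cusp}
 \Psi=A_0+|x_1-X_a|\,A_1\qquad\mbox{with real analytic }A_0,A_1 .
\end{equation}
The equation forces $A_1=-Z_aA_0$ on $x_1=X_a$. On a level $m$ cell that meets this set near the given point, $\Psi$ is therefore a linear function plus a nonzero multiple of $|x_1-X_a|$, up to $O(4^{-m})$.

On the unit cell, $\mathcal V_0$ is a finite dimensional space of finite sums of products. The function $|y-y^0|$, $y\in\mathbb R^3$, is not such a sum, since the functions $\sqrt{t^2+b}$, $b>0$, have distinct branch points and are linearly independent. By compactness, its distance from that space is bounded below for $y^0\in[0,1]^3$. Each of the above cells thus contributes at least $c2^{-m(D+2)}$ to (\ref{weight}), and there are at least $c2^{m(D-3)}$ of them.

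\subsection{One-electron systems}

For $N=1$ the filter works outside fixed balls around the nuclei. We continue its result into each ball by an explicit recursion.

Put a nucleus at the origin, and write $r=|x|$ and $V=-Z/r+V_{\rm reg}$. Fix a ball $K=\{r<\rho\}$, independent of $M$, such that the other nuclei are farther than $2\rho$ and
\begin{equation}\label{small}
 Z\rho+\tfrac13\rho^2\big(|E|+\sup\nolimits_K|V_{\rm reg}|+1\big)\le\tfrac12 .
\end{equation}
Let $G$ be the inverse of $T$ in $K$ with zero boundary values. If $Y$ is a homogeneous harmonic polynomial of degree $l$, then
\begin{equation}\label{closed}
 G(r^nY)=\frac{2(\rho^{n+2}-r^{n+2})\,Y}{(n+2)(n+2l+3)},\qquad n\ge-1 .
\end{equation}
Let $J=M^2$, and let $V_J$ be the Taylor polynomial of $V_{\rm reg}$ of degree $J$. Let $u_0$ be the harmonic polynomial whose boundary values are the spherical harmonic expansion of $U|_{\partial K}$ up to degree $J$. Define
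\begin{equation}\label{rec}
 u_{j+1}=u_0+G(Lu_j),\qquad L=\EM+Z/r-V_J .
\end{equation}
By (\ref{closed}), $\Phi=u_J$ is a polynomial in $x$ and $r$ of degree $O(J^2)$. For each nucleus take a smooth cutoff $\chi_a$ that equals 1 for $r\le\rho/4$ and vanishes for $r\ge\rho/2$, and put
\[
 \tilde\Psi=U+\sum_a\chi_a(\Phi_a-U).
\]

\begin{theorem}\label{th:one}
In case (C) with $N=1$ we have $\|\tilde\Psi-\Psi\|_1\le Ch^3$. For every wavelet of every level $m\ge M$,
\begin{equation}\label{coefC}
 |\ip{w_\tau}{\tilde\Psi}-d_\tau|\le Ch^3\,2^{-5m/2}(1+2^mr_\tau)^{1-p},
\end{equation}
where $r_\tau$ is the smaller of 1 and the distance of $\square_\tau$ from the nuclei.
\end{theorem}

By (\ref{moment}) and (\ref{cusp}), the factor after $h^3$ is the envelope of the exact coefficients.

\begin{proof}
The errors $y_j=u_j-\Psi$ satisfy
\begin{equation}\label{yeq}
 Ty_{j+1}=Ly_j+f,\qquad f=(\EM-E+V_{\rm reg}-V_J)\Psi .
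\end{equation}
The function $V_{\rm reg}$ is harmonic for $r<2\rho$, so its Taylor series converges geometrically in $C^p(K)$. Together with (\ref{weak}) and (\ref{cusp}), this gives $|\partial^\nu f|\le C\eps r^{-|\nu|}$ for $|\nu|\le p$.

On $\partial K$ we have $|y_j|=|u_0-\Psi|\le C\eps$. Indeed, truncating the spherical harmonic expansion is uniformly bounded on $H^2(\partial K)\subset L^\infty(\partial K)$, and (\ref{interior}) controls $U-\Psi$ in that space. The expansion of the analytic function $\Psi|_{\partial K}$ converges geometrically.

The operator $G$ preserves positivity, $G1=(\rho^2-r^2)/3$ and $G(1/r)=\rho-r$. The maximum principle and (\ref{small}) give $\|y_{j+1}\|_\infty\le\frac12\|y_j\|_\infty+C\eps$. Hence $\|y_j\|_\infty\le C\eps$ for $j\ge J/2$.

We next use interior estimates for Poisson's equation \cite{GT}. Each use raises the first admissible $j$ by one and slightly shrinks the ball. The right side of (\ref{yeq}) is $O(\eps)$ in $L^2$, so $y_j=O(\eps)$ in $H^2\subset C^{1/2}$. Since $Tr=-1/r$, we then have
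\[
 \big|T\big(y_{j+1}+Zy_j(0)r\big)\big|\le C\eps r^{-1/2} .
\]
This is $O(\eps)$ in $L^4$, and $W^{2,4}\subset C^1$. Thus the bound
\begin{equation}\label{weighted}
 |\partial^\nu y_j|\le C\eps r^{1-|\nu|},\qquad 1\le|\nu|\le n,
\end{equation}
holds with $n=1$. If it holds with some $n<p$, then (\ref{yeq}) gives $|\Delta\partial^\nu y_{j+1}|\le C\eps r^{-1-n}$ for $|\nu|=n$. On a ball around $x$ with radius a small multiple of $r$, we have the gradient estimate
\[
 |\nabla v(x)|\le C\big(r^{-1}\sup|v|+r\sup|\Delta v|\big).
\]
Applied to $v=\partial^\nu y_{j+1}$, it gives (\ref{weighted}) with $n+1$. So (\ref{weighted}) holds for $j=J$, $n=p$ and $r\le\rho/2$.

The set of points farther than $\rho/8$ from all nuclei is regular, and (\ref{interior}) applies there. Combining the two regions proves the $H^1$ bound. It also proves (\ref{coefC}), if (\ref{moment}) is used with $n=1$ when $2^mr_\tau\le1$, and with $n=p$ otherwise.
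\end{proof}

For the cost, count the integral of an explicit function over a grid cell, or over the part of a sphere in it, as one operation. The sphere meets $O(h^{-2})$ cells, and (\ref{rec}) needs a number of operations polynomial in $M$. The preparation therefore costs $h^{-2}M^{O(1)}$ operations per nucleus, asymptotically fewer than the $h^{-3}$ coefficients in a unit volume. After that, the cost of a coefficient does not depend on its level.

\subsection{Many-electron systems and predictions of higher order}

For $N>1$ the singularities lie on intersecting planes, and the sphere construction is not available. We use instead the step
\[
 \mathcal G_\lambda u=(T+1)^{-1}(\lambda+1-V)u,
\]
a multiplication followed by convolution with a fixed kernel. The first prediction $\Psi^{(1)}$ is $\mathcal G_{\EM}^4\PM$, normalized.

If $E$ is simple, the prediction can be corrected repeatedly. Let $\mathcal E(u)=\ip{u}{Hu}/\|u\|^2$, and let $\mathcal W$ be the orthogonal complement of $\PM$ in $\mathcal V_M$. Given $u=\Psi^{(n)}$, put $\lambda=\mathcal E(u)$ and find $v\in\mathcal W$ with
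\begin{equation}\label{coarse}
 \ip{\phi}{(H-\lambda)(u-v)}=0\qquad\mbox{for all }\phi\in\mathcal W .
\end{equation}
This linear system has the matrix of level $M$. Let $\Psi^{(n+1)}$ be $\mathcal G_\lambda^4(u-v)$, normalized.

\begin{theorem}\label{th:many}
In case (C), for any number of electrons,
\[
 \|\Psi^{(n)}-\Psi\|_{(5/2)}\le C_nh^{3n}.
\]
This holds for $n=1$ at every eigenvalue below the essential spectrum, and for all $n\ge1$ if the eigenvalue is simple. In particular, for all $m\ge M$,
\[
 \|(1-P_m)(\Psi^{(n)}-\Psi)\|\le C_nh^{3n}\,2^{-5m/2}.
\]
\end{theorem}

Under the hypothesis of (\ref{weight}), the coefficients from any level $m$ onwards are therefore predicted with relative error $O(h^{3n})$ in the $\ell^2$ norm, uniformly in $m$.

\begin{proof}
We first show that four steps turn a weak bound into a strong one. Let $y_0\in H^1$, $|t|\le2$ and $\delta\le1$, and suppose that
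\begin{equation}\label{hyp}
 |\lambda-E|\le\delta,\qquad|\ip{g}{y_0}|\le\delta\|g\|_{(1/2)}\quad\mbox{for all }g .
\end{equation}
The functions $y_j=\mathcal G_\lambda^j(t\Psi+y_0)-t\Psi$ satisfy
\[
 y_{j+1}=\mathcal G_\lambda y_j+t(\lambda-E)(T+1)^{-1}\Psi,
\]
and the last term is $O(\delta)$ in $H^4$. By the third bound in (\ref{mult}),
\[
 |\ip{f}{\mathcal G_\lambda y_0}|=|\ip{(\lambda+1-V)(T+1)^{-1}f}{y_0}|\le C\delta\|f\|,
\]
so $\|y_1\|\le C\delta$. The three bounds in (\ref{mult}), used in turn, now give
\begin{equation}\label{chain}
 \|y_2\|_1+\|y_3\|_2+\|y_4\|_{(5/2)}\le C\delta .
\end{equation}
By (\ref{weak}), the hypothesis (\ref{hyp}) holds with $y_0=e$, $t=1$, $\lambda=\EM$ and $\delta=Ch^3$. Normalization changes only the constant. This proves the case $n=1$.

Now let $E$ be simple, and let $u=\Psi^{(n)}$ satisfy $\|u-\Psi\|_{(5/2)}\le\delta_n=C_nh^{3n}$. The identity
\begin{equation}\label{rayleigh}
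 \mathcal E(u)-E=\ip{u-\Psi}{(H-E)(u-\Psi)}/\|u\|^2
\end{equation}
gives $|\lambda-E|\le C\delta_n^2$. Choose $t=1+O(\delta_n)$ such that $y=u-t\Psi$ is orthogonal to $\PM$. Then $\|y\|_{(5/2)}\le C\delta_n$ and $Py\in\mathcal W$.

The Ritz values below $\EM$ converge to the eigenvalues below $E$. By the min-max principle, the Ritz spectrum above $\EM$ does not reach below the next point of the spectrum of $H$. So the Ritz operator on $\mathcal W$ has no spectrum in a fixed neighbourhood of $E$. By the spectral theorem, (\ref{coarse}) is uniquely solvable and stable in $H^1$, uniformly in $M$.

Put $y_0=y-v$, so that $u-v=t\Psi+y_0$. For $\phi\in\mathcal W$, (\ref{coarse}) reads
\begin{equation}\label{orth}
 \ip{\phi}{(H-\lambda)y_0}=t(\lambda-E)\ip{\phi}{\Psi}=O(\delta_n^2\|\phi\|).
\end{equation}
Stability, applied to $Py-v=y_0-(1-P)y$, gives
\[
 \|y_0\|_1\le C\big(\|(1-P)y\|_1+\delta_n^2\big)\le Ch^{3/2}\delta_n .
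\]
Given $g$ with $\|g\|_{(1/2)}=1$, let $z$ be the solution, orthogonal to $\PM$, of
\[
 (H-E)z=g-\PM\,\ip{g}{\Psi}/\ip{\PM}{\Psi}.
\]
The right side is orthogonal to $\Psi$. It is bounded in $B^{1/2}_{2,\infty}$, because $\PM$ is bounded in $H^1$. Hence $\|z\|\le C$, and (\ref{reg}) gives $\|(1-P)z\|_1\le Ch^{3/2}$. Since $y_0\perp\PM$ and $Pz\in\mathcal W$, (\ref{orth}) yields
\[
 \ip{g}{y_0}=\ip{z}{(H-E)y_0}=\ip{(1-P)z}{(H-\lambda)y_0}+O(\delta_n^2)=O(h^3\delta_n).
\]
Thus (\ref{hyp}) holds with $\delta=Ch^3\delta_n$, and (\ref{chain}) completes the induction. The last claim follows from (\ref{jacksonB}).
\end{proof}

The proof uses no information on the form of the cusps. Of the basis it uses only the approximation estimate (\ref{jackson}), so it also holds for band-limited trial functions.

This prediction is not local, and $\mathcal G=\mathcal G_{\EM}$ has to be applied at the resolution that is wanted. For the energy norm, two steps on level $2M$ suffice. Let $\mathcal R$ be the projector onto $\mathcal V_{2M}$ that is orthogonal with respect to $\ip{\cdot}{(T+1)\cdot}$. Then $\mathcal{RG}$ consists of one product with the potential matrix and one discrete convolution. We have $\mathcal G\PM=\Psi+y_1$ with $\|y_1\|_2\le C(\|e\|_1+\eps)\le Ch^{3/2}$. So (\ref{jackson}) and (\ref{jacksonB}) show that $(1-\mathcal R)\mathcal G\PM$ and $(1-\mathcal R)\Psi$ are $O(h^3)$ in $H^1$. Both $\mathcal R$ and $\mathcal G$ are bounded in $H^1$, and the bound for $y_2$ in (\ref{chain}) gives
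\begin{equation}\label{discrete}
 \|(\mathcal{RG})^2\PM-\Psi\|_1\le Ch^3 .
\end{equation}

\section{Energy predictions}

By (\ref{rayleigh}), the error of an expectation value is quadratic in the energy norm error. The three theorems therefore have the following consequence.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:filter} (case (S)), Theorem~\ref{th:one} and Theorem~\ref{th:many}, respectively,
\[
 |\mathcal E(U)-E|\le Ch^{4p-4},\quad|\mathcal E(\tilde\Psi)-E|\le Ch^6,\quad|\mathcal E(\Psi^{(n)})-E|\le C_nh^{6n}.
\]
The bound $Ch^6$ also holds for the function in (\ref{discrete}).
\end{corollary}

For a ground state these energies are upper bounds, so they never overcompensate. For the oscillator and the basis of Ref.~\cite{NP}, the error falls from order $2^{-6M}$ to order $2^{-12M}$. The difference between $\EM$ and the predicted energy also estimates the error $\EM-E$, up to $O(\eps^2)$.

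\section{One-wavelet predictions for the 1st and 2nd finer resolution levels}

We finally determine the limit of the scheme of Refs.~\cite{PN,NP}. Let $D=1$, and let $V$ be of class (S) with polynomial growth. Then $\Psi$ and its derivatives decay faster than any power. Put
\[
 R_k=\ip{w_{M,k}}{H\PM},\qquad W_k=\ip{w_{M,k}}{Hw_{M,k}} .
\]
The first prediction $\alpha_k$ minimizes $\mathcal E(\PM+\alpha w_{M,k})$. If $\mathcal E_k$ is the minimum, the two rows of the corresponding $2\times2$ eigenvalue problem are
\begin{equation}\label{rows}
 \mathcal E_k=\EM+\alpha_kR_k,\qquad\alpha_k=-R_k/(W_k-\mathcal E_k).
\end{equation}
The second prediction $\beta_k$ is obtained in the same way from $w_{M+1,k}$ and $\Psi_{\rm pred}=\PM+\sum_k\alpha_kw_{M,k}$. Adding up the separate energy gains gives $E_{\rm sum}=\EM+\sum_k\alpha_kR_k$.

\begin{theorem}\label{th:bias}
Let $\kappa=4a(\pi)/(7t_0)$, a constant of the wavelet family. Uniformly for bounded $kh$,
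\[
 \alpha_k=\kappa\,d_{M,k}+O(h^{p+3/2}),\qquad\beta_k=\kappa\,d_{M+1,k}+O(h^{p+3/2}).
\]
Moreover, as $M\to\infty$,
\[
 \frac{E_{\rm sum}-E}{\EM-E}\to1-\kappa(1-4^{1-p}),\qquad
 \frac{\mathcal E(\Psi_{\rm pred})-E}{\EM-E}\to1-\kappa(2-\kappa)(1-4^{1-p}).
\]
\end{theorem}

\begin{proof}
The symbol of $\ip{w'}{w'(\cdot-l)}$ at $2\xi$ is the right side of (\ref{twoscale}) with $\omega$ and $1-\omega$ exchanged. Adding the two formulas and averaging over $\xi$ gives $\|w'\|^2+t_0=8t_0$. Hence $W_k=\frac72t_0h^{-2}+O(1+|V(kh)|)$.

By the refinement equation, $\Omega=\sum_kw(\cdot-k)$ satisfies $\Omega(x+\frac12)=-\Omega(x)$. Its scaling coefficients on level 2 thus contain only the frequencies $\pm\pi/2$. Therefore $P_2T\Omega=8a(\pi/2)\Omega$, which equals $2a(\pi)\Omega$ by (\ref{twoscale}). In particular,
\begin{equation}\label{Omega}
 \ip{w}{T\Omega}=2a(\pi),\qquad\ip{w_{1,k}}{T\Omega}=0 .
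\end{equation}

Let $f$ be a polynomial of degree at most $p$. Then $P_0f=f-(1-P_1)f-\ip{w}{f}\Omega$. We have $\ip{w}{Tf}=0$, and $\ip{w}{T(1-P_1)f}=0$ by Step 1 of Theorem~\ref{th:filter}. So $\ip{w}{TP_0f}=-2a(\pi)\ip{w}{f}$. Since $\ip{w_{M,k}}{VP\Psi}=O(h^{p+1/2})$, Taylor's formula gives
\begin{equation}\label{R0}
 \ip{w_{M,k}}{HP\Psi}=-2a(\pi)h^{-2}d_{M,k}+O(h^{p-1/2}),
\end{equation}
with a remainder that decays rapidly in $kh$. The rest of $R_k$ is $\ip{w_{M,k}}{HPe}$. The supports have bounded overlap, so the Cauchy--Schwarz inequality and Theorem~\ref{th:filter} give
\[
 \sum_k|\ip{w_{M,k}}{HPe}|^2/W_k\le C\|Pe\|_H^2\le Ch^{4p-4}.
\]
As $W_k-\mathcal E_k\ge W_k/2$, the numbers $\mathcal E_k$ are bounded. Now (\ref{rows}) gives the formula for $\alpha_k$, and also
\begin{equation}\label{l2}
 \sum_kW_k(\alpha_k-\kappa d_{M,k})^2=O(h^{2p}).
\end{equation}

For $\beta_k$, write
\[
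 \Psi_{\rm pred}=P_{M+1}\Psi+(\kappa-1)Q_M\Psi+\sum_l(\alpha_l-\kappa d_{M,l})w_{M,l}+Pe .
\]
By (\ref{dsize}), neighbouring coefficients $d_{M,l}$ differ by $O(h^{p+3/2})$. So by (\ref{Omega}), the second term contributes only $O(h^{p-1/2})$ to $\ip{w_{M+1,k}}{H\Psi_{\rm pred}}$. The same bound holds for the last two terms. The first term is given by (\ref{R0}) on level $M+1$, and the formula for $\beta_k$ follows.

Let $A=2a(\pi)h^{-2}\sum_kd_{M,k}^2$. Testing (\ref{erroreq}) with $\PM$ annihilates its left side. With (\ref{Flead}), (\ref{symbol}) and (\ref{dsize}) we obtain
\begin{equation}\label{EMasym}
 \EM-E\sim\tfrac12\gamma h^{2p-2}\|\Psi^{(p)}\|^2\sim A/(1-4^{1-p}).
\end{equation}
By (\ref{R0}) and (\ref{l2}), $\sum_k\alpha_kR_k\sim-\kappa A$. By (\ref{Omega}) and (\ref{l2}), the function $y=\sum_k\alpha_kw_{M,k}$ satisfies $\ip{y}{(H-\EM)y}\sim\kappa^2A$. Thus $\mathcal E(\Psi_{\rm pred})-\EM=(\kappa^2-2\kappa+o(1))A$, and both limits follow.
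\end{proof}

The second limit is at least $4^{1-p}$, so the expectation value of the one-wavelet prediction has the same order of error as $\EM$. For $p=4$, solving (\ref{twoscale}) as in Ref.~\cite{Beylkin} gives the known values
\[
 t_0=\tfrac{342643}{82248},\quad t_1=-\tfrac{2852128}{1079505},\quad t_3=-\tfrac{162976}{1079505},\quad t_5=\tfrac{352}{215901}.
\]
Since $a(\pi)=-4(t_1+t_3+t_5)$, we find $\kappa=1.5315\ldots$. The relative error of $\alpha_k$ and $\beta_k$ therefore tends to about $53\%$, whereas that of (\ref{pred}) is $O(2^{-6M})$. The two energy limits are $-0.5076$ and $0.294$, after rounding.

These values can be compared with Table~1 of Ref.~\cite{NP}. Its predicted ground state energies lie below $1/2$ from the second level on, so they cannot be normalized expectation values. They are consistent with $E_{\rm sum}$. The tabulated ratios $(E^{M+1}_{pred}-E)/(\EM-E)$ are $-0.445$, $-0.492$ and $-0.504$ for $M=2,3,4$, against our limit $-0.5076$. For $M=4$, (\ref{EMasym}) gives $4.74\cdot10^{-9}$, and the tabulated error is $4.71\cdot10^{-9}$.

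\section{Summary}

A single solution on level $M$ determines all finer levels, with a relative error that is uniform in the level. For smooth potentials a fixed filter reaches the error $O(2^{-(2p-2)M})$ at constant cost per coefficient, and no fixed filter has a higher order. The one-wavelet scheme instead converges to $\kappa$ times the true coefficients.

For Coulomb systems the omitted weight scales as $2^{-5M}$. The finer levels are predicted with relative error $O(2^{-3M})$, and the energy with error $O(2^{-6M})$, for any number of electrons. For a simple eigenvalue, $n-1$ correction cycles on level $M$ improve these errors to $O(2^{-3nM})$ and $O(2^{-6nM})$.

The estimates are asymptotic and assume exact integrals, and we have not tested the new predictions numerically. The many-electron prediction requires operator applications at the finer resolution, and we do not claim that its complexity is below that of an optimal adaptive solver.

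\begin{thebibliography}{99}\small
\bibitem{Daub} I. Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.
\bibitem{Genovese} L. Genovese et al., J. Chem. Phys. \textbf{129} (2008) 014109.
\bibitem{Harrison} R. J. Harrison, G. I. Fann, T. Yanai, Z. Gan, G. Beylkin, J. Chem. Phys. \textbf{121} (2004) 11587.
\bibitem{PN} J. Pipek, Sz. Nagy, J. Comput. Chem. \textbf{34} (2013) 460.
\bibitem{NP} Sz. Nagy, J. Pipek, \emph{On an economic prediction of the finer resolution level wavelet coefficients in electron structure calculations}, arXiv:1503.00122.
\bibitem{DRSZ} W. Dahmen, T. Rohwedder, R. Schneider, A. Zeiser, \emph{Adaptive eigenvalue computation: complexity estimates}, arXiv:0711.1070.
\bibitem{XZ} J. Xu, A. Zhou, Math. Comp. \textbf{70} (2001) 17.
\bibitem{CDMSV} E. Canc\`es, G. Dusson, Y. Maday, B. Stamm, M. Vohral\'ik, IMA J. Numer. Anal. \textbf{41} (2021) 2423.
\bibitem{DM} G. Dusson, Y. Maday, \emph{An overview of a posteriori error estimation and post-processing methods for nonlinear eigenvalue problems}, arXiv:2303.01273.
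\bibitem{LS1} Y. Li, S. Shao, \emph{Asymptotic recovery in Fourier spectral methods for the Schr\"odinger equation with point singularities}, arXiv:2606.01718.
\bibitem{LS2} Y. Li, S. Shao, \emph{Asymptotic-recovery-enriched Fourier spectral methods for the Schr\"odinger equation with point singularities}, arXiv:2612.39226.
\bibitem{BS} J. H. Bramble, A. H. Schatz, Math. Comp. \textbf{31} (1977) 94.
\bibitem{Thomee} V. Thom\'ee, Math. Comp. \textbf{31} (1977) 652.
\bibitem{NS} J. A. Nitsche, A. H. Schatz, Math. Comp. \textbf{28} (1974) 937.
\bibitem{Harten} A. Harten, SIAM J. Numer. Anal. \textbf{33} (1996) 1205.
\bibitem{NG} A. I. Neelov, S. Goedecker, J. Comput. Phys. \textbf{217} (2006) 312.
\bibitem{Beylkin} G. Beylkin, SIAM J. Numer. Anal. \textbf{29} (1992) 1716.
\bibitem{MW} K. McCormick, R. O. Wells, Math. Comp. \textbf{63} (1994) 155.
\bibitem{Kwon} S.-G. Kwon, \emph{High accuracy wavelet-Galerkin methods}, dissertation, Iowa State University, 1996.
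\bibitem{Slater} J. C. Slater, Phys. Rev. \textbf{51} (1937) 846.
\bibitem{Kalos} M. H. Kalos, Phys. Rev. \textbf{128} (1962) 1791.
\bibitem{Sloan} I. H. Sloan, SIAM J. Numer. Anal. \textbf{13} (1976) 753.
\bibitem{Hackbusch} W. Hackbusch, \emph{Multi-Grid Methods and Applications}, Springer, 1985.
\bibitem{Cohen} A. Cohen, \emph{Numerical Analysis of Wavelet Methods}, Elsevier, 2003, Ch.~3.
\bibitem{SF} G. Strang, G. Fix, \emph{An Analysis of the Finite Element Method}, Prentice-Hall, 1973, Ch.~6.
\bibitem{Ys} H. Yserentant, \emph{Regularity and Approximability of Electronic Wave Functions}, Springer, 2010, Ch.~5.
\bibitem{FMNS} R. L. Frank, L. Meng, P. T. Nam, H. Siedentop, \emph{Eigenvalue asymptotics of M\"uller minimizers for atoms and molecules}, arXiv:2604.18386.
\bibitem{SP} W. Sweldens, R. Piessens, Numer. Math. \textbf{68} (1994) 377.
\bibitem{FHHS} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, T. {\O}stergaard S{\o}rensen, \emph{Analytic structure of many-body Coulombic wave functions}, Commun. Math. Phys. \textbf{289} (2009) 291.
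\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001, Theorems 3.9 and 9.11.
\end{thebibliography}

\end{document}
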